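# Exact Coulomb forces from polar molecules: an optical lattice simulator of electron–nuclear dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polar molecules in an optical lattice were recently proposed as a simulator in which both electrons and nuclei move. That simulator is two-dimensional and its potential decays as $1/r^3$, so it resembles chemistry only qualitatively. Here we show that the same platform can realize the three-dimensional Coulomb potential $Z_iZ_j/r$. We give a cycle of 18 position-dependent rotational superpositions whose average interaction is exactly Coulombic between every pair of sites, for any lattice size, particle number and charges. No mediating atoms or cavity are needed. The coupling is within a factor $27/4$ of the largest that any control of the same rotational levels can produce. In a plane, three steps suffice. We also prove that, with ideal pulses, the simulator converges to the continuum dynamics of electrons and nuclei at any mass ratio, using one molecule per particle and polynomial resources.

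---

Particles in an optical lattice bring their own kinetic energy and quantum statistics to a simulation, and they can be imaged individually [1]. This makes them attractive for real-space quantum chemistry, provided that one can supply the Coulomb force. Existing proposals do so only in part. First, auxiliary atoms can mediate a repulsion between the simulated electrons that approaches the Coulomb form, but the nuclei are then fixed optical potentials [2,3]. Second, Rydberg dressing removes the mediators, but changes the force law and also keeps the nuclei fixed [4]. Last, Argüello-Luengo, González-Tudela and Cirac made the nuclei dynamical by encoding the two signs of charge in two rotational states of a polar molecule [5]. Their model is planar and has a $1/r^3$ potential, and its hydrogen atom has a single bound state for the parameters they study. Trapped-ion proposals also treat nonadiabatic motion, but work with precomputed electronic states or orbitals [6].

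In this Letter, we obtain moving nuclei and the three-dimensional Coulomb law together, using only the dipolar interaction between the simulating molecules. The starting point is that $1/r=r^2/r^3$, and that a squared distance is a short sum of products of one-particle functions [7]. Each product can be written into the dipole moments, and the sum can be performed by time averaging. We construct such a sequence, show that its strength is optimal up to a constant, and bound the distance between the simulated and the true molecular wavefunction. All results are analytical.

The closest precedent for the mechanism is due to O'Dell *et al.* [8], who built on Ref. [9]. They averaged laser-induced dipolar forces over beam directions to cancel the $1/r^3$ term. What survives is a retardation correction, which is an attractive $1/r$ potential to leading order at subwavelength distances. Our construction needs no retardation, gives both signs, and has no remainder. Local modulation is also an established way to reshape spin couplings [10–12], and relay atoms have been proposed to tune the dipolar exponent between about 3 and 6 [13]. We know of no earlier sequence of size-independent length that turns dipolar forces into exact Coulomb forces.

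*Target Hamiltonian.—* Consider $n$ electrons and nuclei, with masses $m_j\ge1$ and charges $Z_j$, in a hard-walled cube of side $R$. In atomic units,

$$
H=K+V=-\sum_j\frac{\nabla_j^2}{2m_j}+\sum_{i<j}\frac{Z_iZ_j}{|\mathbf x_i-\mathbf x_j|}. \tag{1}
$$

We write $Z=\max_j|Z_j|\ge1$ and $\zeta_j=Z_j/Z$. The lattice version $H_h$ has $L$ sites per side and spacing $h=R/(L+1)$. It uses the nearest-neighbor Laplacian, evaluates $V$ at the sites, and forbids two particles from sharing a site.

*Molecular setup.—* Each particle is represented by one fermionic $^1\Sigma$ molecule with permanent dipole $d$. The optical lattice has spacing $a$ and fills a cube of side $\ell=(L-1)a$, centered at the origin. A hyperfine label records the species and spin of the simulated particle. A bosonic nucleus gets a label of its own, and its exchange symmetry is set by the initial state.

We use the rotational ground state $|0\rangle$ and the three $N=1$ states $|\mu\rangle$, $\mu=x,y,z$. In the rotating frame, with Gaussian units and $\hbar=1$, their resonant interaction is

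$$
H_{\rm dd}=2C\sum_{i<j}\sum_{\mu,\mu'}T_{\mu\mu'}(\mathbf r_{ij})\Big(|\mu\rangle\langle0|_i\,|0\rangle\langle\mu'|_j+{\rm h.c.}\Big),\qquad
T_{\mu\mu'}(\mathbf r)=\frac{\delta_{\mu\mu'}}{r^3}-\frac{3r_\mu r_{\mu'}}{r^5}, \tag{2}
$$

where $C=d^2/6$. Molecules that are all in $|0\rangle$ do not interact. Our statements refer to Eq. (2) together with three assumptions:

1. Tunneling can be switched off, and its rate can be set separately for each simulated species. Species-dependent tunneling is also assumed in Ref. [5].
2. No site is doubly occupied. This is the usual description of molecules with strong on-site interactions or loss [14,15].
3. With tunneling off, one can apply instantaneous rotations between $|0\rangle$ and an $N=1$ state, with an angle and phase that depend on position and label.

The last assumption is the resource added to Ref. [5]. The End Matter builds these rotations from uniform microwave pulses and light shifts.

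For a complex unit vector $\mathbf e$, such a rotation prepares

$$
|\chi(\mathbf p)\rangle=\cos\tfrac\theta2\,|0\rangle+e^{i\phi}\sin\tfrac\theta2\sum_\mu e_\mu|\mu\rangle,\qquad \mathbf p=e^{i\phi}\sin\theta\;\mathbf e .
$$

Any dipole amplitude with $|\mathbf p|\le1$ is available. Since $|0\rangle\langle\mu|$ has expectation $p_\mu/2$, two such molecules have mean energy

$$
\langle H_{\rm dd}\rangle=C\,{\rm Re}\big[\mathbf p_i^*\cdot T(\mathbf r_{ij})\,\mathbf p_j\big]. \tag{3}
$$

For an axis $\mathbf u$, let $\mathbf e_{\mathbf u}=\mathbf u/|\mathbf u|$, and let $\mathbf c_{\mathbf u}$ be a circular polarization about $\mathbf u$. Because $T$ is symmetric and traceless,

$$
\mathbf e_{\mathbf u}\cdot T\,\mathbf e_{\mathbf u}=T_{\mathbf u},\qquad
\mathbf c_{\mathbf u}^*\cdot T\,\mathbf c_{\mathbf u}=-\tfrac12T_{\mathbf u},\qquad
T_{\mathbf u}\equiv\frac1{r^3}-\frac{3(\mathbf u\cdot\mathbf r)^2}{|\mathbf u|^2r^5}. \tag{4}
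$$

The second relation is the familiar sign reversal for rotating dipoles [16].

*Simulating the Coulomb force.—* We use nine axes: the three cube edges $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, and the six face diagonals $(1,\pm1,0)$, $(1,0,\pm1)$, $(0,1,\pm1)$. Define

$$
\xi_{\mathbf u}(\mathbf x)=\frac{2\,\mathbf u\cdot\mathbf x}{|\mathbf u|^2\ell},\qquad
\alpha(\xi)=1-\xi^2+i\xi,\qquad \beta(\xi)=1-2\xi^2 .
$$

Inside the cube $|\xi_{\mathbf u}|\le1$, so that $|\alpha|^2=1-\xi^2+\xi^4\le1$ and $|\beta|\le1$. Each axis contributes two steps:

$$
\begin{aligned}
\mathbf p_j&=\zeta_j\,\alpha\big(\xi_{\mathbf u}(\mathbf x_j)\big)\,\mathbf e_{\mathbf u}&&\text{for a fraction }2|\mathbf u|^4/81\text{ of the time},\\
\mathbf p_j&=\zeta_j\,\beta\big(\xi_{\mathbf u}(\mathbf x_j)\big)\,\mathbf c_{\mathbf u}&&\text{for a fraction }|\mathbf u|^4/81\text{ of the time}.
\end{aligned} \tag{5}
$$

The 18 fractions add up to one, since $\sum_{\mathbf u}|\mathbf u|^4=27$.

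**Result 1 (exact Coulomb law).** *For any two distinct points of the cube, the energy (3) averaged over the steps (5) is*

$$
\overline V_{ij}=g\,\frac{\zeta_i\zeta_j}{r_{ij}},\qquad g=\frac{16\,C}{81\,\ell^2}. \tag{6}
$$

*Proof.* Let $\mathbf r=\mathbf r_{ij}$ and $S=r_x^4+r_y^4+r_z^4$. Direct expansion gives

$$
\begin{aligned}
\text{edges:}&\quad \textstyle\sum(\mathbf u\cdot\mathbf r)^2=r^2, &&\textstyle\sum(\mathbf u\cdot\mathbf r)^4=S,\\
\text{diagonals:}&\quad \textstyle\sum(\mathbf u\cdot\mathbf r)^2=4r^2, &&\textstyle\sum(\mathbf u\cdot\mathbf r)^4=6r^4-2S .
\end{aligned}
$$

The second moments show that $\sum T_{\mathbf u}$ vanishes on each family separately. The sum $r^3\sum(\mathbf u\cdot\mathbf r)^2T_{\mathbf u}$ equals $r^2-3S/r^2$ on the edges and $-5r^2+3S/r^2$ on the diagonals. The anisotropic terms cancel, leaving

$$
\sum_{\mathbf u}|\mathbf u|^4\,T_{\mathbf u}=0,\qquad \sum_{\mathbf u}(\mathbf u\cdot\mathbf r)^2\,T_{\mathbf u}=-\frac4r. \tag{7}
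$$

The two profiles satisfy the polynomial identity

$$
4\,{\rm Re}\big[\alpha(\xi)^*\alpha(\xi')\big]-\beta(\xi)\beta(\xi')=3-2(\xi-\xi')^2. \tag{8}
$$

Inserting Eqs. (4), (5) and (8) into Eq. (3), we find

$$
\overline V_{ij}=\frac{C\zeta_i\zeta_j}{162}\sum_{\mathbf u}\left[3|\mathbf u|^4-\frac{8(\mathbf u\cdot\mathbf r)^2}{\ell^2}\right]T_{\mathbf u}.
$$

Equation (7) then gives Eq. (6). ∎

No single step is isotropic or translation invariant, but the average is both. The electron–electron, electron–nucleus and nucleus–nucleus couplings all have the correct signs and ratios.

If approximate forces suffice, the quadratic profiles can be replaced by linear phase gradients. Take nine equal steps with $\mathbf p_j=\zeta_je^{iq\mathbf u\cdot\mathbf x_j}\mathbf e_{\mathbf u}$. Their average is $(C\zeta_i\zeta_j/9)\sum_{\mathbf u}\cos(q\,\mathbf u\cdot\mathbf r)\,T_{\mathbf u}$. The sums above, together with $|\cos y-1+y^2/2|\le y^4/24$ and $|T_{\mathbf u}|\le2/r^3$, show that it equals $2Cq^2\zeta_i\zeta_j/(9r)$ with relative error at most $(qr)^2/4$.

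*Optimality of the coupling.—* The coupling (6) decreases as $\ell^{-2}$. No other manipulation of the internal states avoids this.

**Result 2 (maximal strength).** *Pin two molecules at opposite corners, a distance $D=\sqrt3\,\ell$ apart, and allow arbitrary time- and site-dependent control of their four rotational levels. Suppose that each molecule alone returns to $|0\rangle$ after a time $\tau$. Suppose also that the pair returns with an additional phase $e^{\pm ig\tau/D}$, up to a norm error $\epsilon$. Then*

$$
2\left|\sin\frac{g\tau}{2D}\right|\le\frac{4C\tau}{D^3}+\epsilon. \tag{9}
$$

*In particular, any family of sequences with $\epsilon=o(\tau)$ as $\tau\to0$ has $g\le4C/(3\ell^2)$, which is $27/4$ times the value (6).*

*Proof.* For one pair, $H_{\rm dd}$ vanishes unless exactly one molecule is excited. In that sector it is $2CT$ times the operator that transfers the excitation. The eigenvalues of $T$ are $(1,1,-2)/D^3$, so $\|H_{\rm dd}\|=4C/D^3$. By Duhamel's formula, the controlled evolutions with and without $H_{\rm dd}$ differ by at most $\tau\|H_{\rm dd}\|$. Applying both to $|0,0\rangle$ gives Eq. (9). ∎

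If all rotational levels and static fields are allowed, the same argument holds with $\|H_{\rm dd}\|\le2d^2/D^3$. This raises the bound only by a factor of three. Protocols that transport the molecules or add mediators are outside its scope.

*Simulating planar molecules.—* In the two-dimensional geometry of Ref. [5], the quantization axis can stay along $z$. Let $\xi_1=2x/\ell$ and $\xi_2=2y/\ell$, and use three steps of equal duration:

$$
\frac{\mathbf p}{\zeta}=\frac{(1+\xi_1^2)+i(1+\xi_2^2)}{2\sqrt2}\,\mathbf e_z,\qquad
\frac{(1+i\xi_1)^2}{2}\,\mathbf c_z,\qquad
\frac{(1+i\xi_2)^2}{2}\,\mathbf c_z. \tag{10}
$$

All three have modulus at most one, and $T_z=1/r^3$ in the plane. For two points, set $w_\mu=(1-i\xi_\mu)(1+i\xi_\mu')$. Since $|w_\mu|^2-{\rm Re}\,w_\mu^2=2(\xi_\mu-\xi'_\mu)^2$, the average energy is

$$
\overline V=\frac{C\zeta\zeta'}{24\,r^3}\sum_{\mu=1,2}\big(|w_\mu|^2-{\rm Re}\,w_\mu^2\big)=\frac{C}{3\ell^2}\,\frac{\zeta\zeta'}{r}. \tag{11}
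$$

This coupling is exactly optimal among averages of continuous profiles, each polarized along $\mathbf e_z$ or $\mathbf c_z$, that give $1/r$ on the whole square (see End Matter).

*Simulating nonadiabatic dynamics.—* Result 1 concerns a mean energy. To obtain coherent motion we must also suppress transitions out of the prepared rotational states, which we do by standard dynamical decoupling [17].

Let $W_k$ be the product of one-molecule rotations that prepares step $k$ from $|0\rangle^{\otimes n}$, and let $f_k$ be the time fraction of that step. Let $N_1$ count the molecules with $N=1$, and set $\Phi=e^{2\pi iN_1/3}$. One cycle $U_{\rm cyc}$ advances the simulated time by $\delta$ and has two parts:

1. With the molecules in $|0\rangle$, let them tunnel with $\int J_j\,dt=\delta/(2m_jh^2)$.
2. Freeze the tunneling. For each $k$ and each $m=0,1,2$, apply $W_k\Phi^m$, wait for a time $f_k\tau/3$, and apply the inverse pulse.

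Here $\tau=\delta/E_H$, where $E_H=gh/(Z^2a)$ is the laboratory value of the simulated Hartree energy.

To compare with Eq. (1), we regard a lattice wavefunction as a step function, constant on cubes of side $h$ centered at the sites and zero elsewhere. Let $Q$ be the orthogonal projection onto step functions without double occupancy. We omit the rotational factor $|0\rangle^{\otimes n}$ and a known global phase.

**Result 3 (convergence to molecular dynamics).** *There are constants $\kappa$ and $\lambda$, polynomial in $n$, $Z$ and $\max_jm_j$ and independent of $R$, with the following property. Let $h\le1\le R$, let $t\ge0$ be a multiple of $\delta$, and let $\psi$ be a normalized state in the domain of $H^\nu$, where $\nu=1$ or $2$. Then*

$$
\big\|U_{\rm cyc}^{\,t/\delta}Q\psi-e^{-iHt}\psi\big\|\le\kappa\,[h(1+t)]^{\nu/2}\,\|(H+\lambda)^\nu\psi\|+t\,\delta\,\Lambda^2,\qquad \Lambda=\frac{11\,n^2Z^2R^2}{h^3}. \tag{12}
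$$

*Moreover, in each exchange-symmetry sector the ordered eigenvalues of $H_h$ and $H$ obey $|(E^h_l+\lambda)^{-1}-(E_l+\lambda)^{-1}|\le\kappa h$.*

The proof is in the End Matter. It assumes neither an electronic gap nor a small mass ratio, so it covers charge exchange, ionization and passage through conical intersections. The case $\nu=1$ includes every state of finite energy variance. For the proton–hydrogen and electron–hydrogen collisions considered in Ref. [5], all outcome probabilities therefore converge to those of the three-dimensional Coulomb problem in the box.

For a fixed problem with $\nu=2$, accuracy $\epsilon$ is reached with $n$ molecules, $L=O(\epsilon^{-1})$ sites per side, a laboratory time $O(\epsilon^{-3})$, and $O(\epsilon^{-7})$ cycles. The last count comes from a worst-case first-order estimate that we have not optimized. Faster spatial convergence is known for the plane-wave and Fourier-grid bases of digital algorithms [18]. Those bounds do not cover nearest-neighbor tunneling with a hard core.

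*Conclusions & outlook.—* We have shown that the dipolar force law does not limit a molecular simulator to qualitative chemistry. A fixed sequence of rotational profiles gives the exact Coulomb interaction among moving electrons and nuclei, at nearly the largest possible strength, and the resulting dynamics converges to that of Eq. (1).

The experimental demands are well above those of Ref. [5]. The dynamics is slower, as Result 2 requires. Equation (6) also relies on a cancellation, so a relative timing error $\epsilon_t$ can produce a relative error of order $\epsilon_t\ell^2/r^2$ in the potential. Our bounds omit finite pulse durations, decoherence, hyperfine mixing, off-resonant van der Waals shifts and the width of the Wannier functions [19]. We therefore do not claim that chemical accuracy is within reach of present experiments. A natural first test is to apply the planar sequence (10) to two pinned molecules and measure their conditional phase as a function of distance.

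## End Matter

### Further details about the pulse sequence

*Building the rotations.* Let $R_z[\phi(\mathbf x)]$ be the phase imprinted by a differential light shift, which need not distinguish labels. Let $X_s(\theta)$ be a uniform microwave rotation addressed to label $s$. The product $R_z[\phi/2]\,X_s(\pi)\,R_z[-\phi/2]\,X_s(-\pi)$ acts as $R_z[\phi]$ on label $s$ and trivially on the other labels. Conjugating it with $X_s(\pi/2)$ gives a position-dependent polar rotation. These two operations prepare any $|\chi(\mathbf p)\rangle$ of a given polarization, and $\Phi$ is a uniform $R_z$.

Each profile in Eq. (5) depends only on $\mathbf u\cdot\mathbf x$, and each $\mathbf u$ is perpendicular to a cube edge. Patterned beams along the three edges are therefore enough in principle.

*Error of one cycle.* The second part of the cycle is a product of 54 evolutions, of durations $f_k\tau/3$, under the Hamiltonians

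$$
H_{km}=\Phi^{-m}W_k^\dagger H_{\rm dd}W_k\Phi^m .
$$

The operator $W_k^\dagger H_{\rm dd}W_k$ is a sum of two-molecule terms, so it changes $N_1$ by at most two. Averaging over $m$ removes every term that changes $N_1$. Hence $\overline H=\sum_{k,m}(f_k/3)H_{km}$ conserves $N_1$, as well as positions and labels. On the sector $N_1=0$ it acts as multiplication by its expectation value, which is $\sum_{i<j}\overline V_{ij}=E_HV$ by Result 1.

For Hermitian operators $X_b$ we use the Trotter bound [20]

$$
\Big\|\prod_be^{-iX_b}-e^{-i\sum_bX_b}\Big\|\le\frac12\sum_{b<b'}\big\|[X_b,X_{b'}]\big\|\le\frac12\Big(\sum_b\|X_b\|\Big)^2. \tag{E1}
$$

Since $\|H_{\rm dd}\|\le2n^2C/a^3$,

$$
\tau\|H_{\rm dd}\|\le\frac{81}{8}\,\frac{n^2Z^2(L-1)^2}{h}\,\delta\le\Lambda\delta .
$$

On states with $N_1=0$, the second part of the cycle therefore equals $e^{-iV\delta}$ up to an error $\Lambda^2\delta^2/2$. On the same states, the first part is exactly the kinetic evolution of $H_h$.

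The kinetic and potential parts of $H_h$ have norms at most $6n/h^2$ and $n^2Z^2/(2h)$. By Eq. (E1), splitting them costs at most $3n^3Z^2\delta^2/h^3\le\Lambda^2\delta^2/2$. The ideal evolution stays in the sector $N_1=0$, so a telescoping sum over cycles gives

$$
\big\|U_{\rm cyc}^{\,t/\delta}Q\psi-e^{-iH_ht}Q\psi\big\|\le t\,\delta\,\Lambda^2. \tag{E2}
$$

This bound includes leakage to other rotational states.

*Optimality in the plane.* Consider continuous scalar profiles $|p_k|\le1$ with time fractions $f_k$. Set $s_k=1$ for linear steps and $s_k=-1/2$ for circular ones, and let $f$ be the total fraction of linear steps. An exact potential $g/r$ means that

$$
F(\mathbf x,\mathbf y)\equiv\sum_kf_ks_k\,{\rm Re}\big[p_k(\mathbf x)^*p_k(\mathbf y)\big]=\frac gC\,|\mathbf x-\mathbf y|^2 .
$$

Continuity gives $F(\mathbf x,\mathbf x)=0$. Therefore, for either sign,

$$
2F(\mathbf x,\mathbf y)=\pm\sum_kf_ks_k\,|p_k(\mathbf x)\pm p_k(\mathbf y)|^2 .
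$$

The upper sign gives $F\le2f$ and the lower sign gives $F\le1-f$, so $F\le2/3$. At opposite corners $|\mathbf x-\mathbf y|^2=2\ell^2$, and thus $g\le C/(3\ell^2)$. Equation (11) attains this value.

### Units and laboratory scales

The simulated Bohr radius is $a/h$, and the Hartree energy is

$$
E_H=\frac{8}{243}\,\frac{V_0\,h}{Z^2(L-1)^2},\qquad V_0=\frac{d^2}{a^3}. \tag{E3}
$$

A simulated time $t$ takes an interaction time $t/E_H\le31Z^2R^2t/(V_0h^3)$. It also takes a tunneling time $t/(2h^2J_e)$, where $J_e$ is the rate for the simulated electrons.

As an illustration, take a coarse grid with $L=16$, $h=1/2$ and $Z=1$. For $d=2.7$ D (NaK) and $a=500$ nm, Eq. (E3) gives $E_H\approx2\pi\times0.6$ Hz. For $d=5.5$ D (LiCs) and $a=266$ nm, it gives $E_H\approx2\pi\times18$ Hz. For comparison, rotational coherence on the scale of a second has been observed [21]. These numbers indicate only the time scale, since Eq. (12) is not informative on so coarse a grid.

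### Continuum limit

We first compare resolvents, as is customary for lattice Schrödinger operators [22], and then use the Trotter–Kato argument [23]. Below, $c$ denotes absolute constants, and $\kappa$ denotes constants polynomial in $n$, $Z$ and $M=\max_jm_j$. Both may change from line to line.

Let $P\ge Q$ project onto all step functions, by averaging over cells. On its range, define $K_h$ with the Dirichlet lattice Laplacian $\Delta_h$, and set

$$
V_h=\sum_{i<j}\frac{Z_iZ_j}{\rho_{ij}},\qquad \rho_{ij}=\max\big(h,\ \text{distance between the sites of }i\text{ and }j\big).
$$

Then $H_h=Q(K_h+V_h)Q$. We write $\nabla_h$ for the forward-difference gradient.

*Step 1: uniform bounds.* Hardy's inequality in three dimensions gives $\|\psi/r_{ij}\|\le2\|\nabla_i\psi\|$. Its lattice form is $\|\varphi/\rho_{ij}\|\le c\|\nabla_{h,i}\varphi\|$.

To derive the lattice form, extend $\varphi$ by zero and let $I\varphi$ be its trilinear interpolant in $\mathbf x_i$. On each lattice cube, scaling and equivalence of norms in finite dimension give

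$$
h^3\sum_{\rm corners}|\varphi|^2\le c\int|I\varphi|^2,\qquad \int|\nabla I\varphi|^2\le c\,h^3\sum_{\rm edges}|\nabla_h\varphi|^2 .
$$

Every point of a cube with corner $\mathbf x_i$ lies within $3\rho_{ij}$ of $\mathbf x_j$. Applying Hardy's inequality to $I\varphi$ proves the claim.

It follows that $\|V\psi\|\le b\|K^{1/2}\psi\|$ with $b=c\,n^2Z^2\sqrt M$, and likewise on the lattice. Set $\lambda=2+b^2$, $A=H+\lambda$ and $A_h=K_h+V_h+\lambda$. The inequality $2b\sqrt k\le k+b^2$ shows that $V$ is bounded by $(K+\lambda)/2$, both as an operator and as a quadratic form. Hence $H$ has the domain of $K$, and

$$
1\le\tfrac12(K+\lambda)\le A\le\tfrac32(K+\lambda),\qquad \|(K+\lambda)\psi\|\le2\|A\psi\|. \tag{E4}
$$

The same bounds hold for $K_h$ and $A_h$.

*Step 2: discretization.* We show that, for a step function $\varphi$ and for $\psi$ in the domain of $H$,

$$
\big|\langle\varphi,(A_hP-PA)\psi\rangle\big|\le\kappa h\,\|A_h^{1/2}\varphi\|\,\|A\psi\|. \tag{E5}
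$$

Within every cell $|\rho_{ij}-r_{ij}|\le\sqrt3\,h$. The potential contribution is therefore bounded by

$$
|\langle\varphi,(V_h-V)\psi\rangle|\le\sqrt3\,hZ^2\sum_{i<j}\|\varphi/\rho_{ij}\|\,\|\psi/r_{ij}\|,
$$

which has the required form by Step 1.

For the kinetic contribution, treat one Cartesian coordinate $y$ at a time. Averages over the other coordinates can be moved onto $\varphi$, which they leave unchanged. Let $v(y)$ be the dependence of $\psi$ on $y$, extended as an odd function across both walls. Its cell averages $\bar v_l$ then satisfy $\bar v_0=\bar v_{L+1}=0$. With $y_l=(l+\frac12)h$, define

$$
\mathcal E_l=\frac{\bar v_{l+1}-\bar v_l}{h}-v'(y_l),\qquad\text{so that}\qquad (\Delta_hPv-Pv'')_l=\frac{\mathcal E_l-\mathcal E_{l-1}}{h}.
$$

The first term of $\mathcal E_l$ is an average of $v'$ over points within distance $h$ of $y_l$. Hence

$$
|\mathcal E_l|^2\le2h\int_{|y-y_l|\le h}|v''|^2,\qquad h\sum_l|\mathcal E_l|^2\le c\,h^2\|v''\|^2 .
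$$

Summation by parts bounds the contribution of this coordinate by $c\,h\|\nabla_h\varphi\|\,\|\partial_y^2\psi\|$. In the sine basis one sees that $\|\partial_y^2\psi\|\le2M\|K\psi\|$. Together with Eq. (E4), this proves Eq. (E5).

Since $A_h^{-1}P-PA^{-1}=A_h^{-1}(PA-A_hP)A^{-1}$, this operator has norm at most $\kappa h$. Poincaré's inequality on the cells, and on the half cells next to the walls, gives $\|(1-P)\psi\|\le h\|\nabla\psi\|$. Therefore

$$
\|A_h^{-1}P-A^{-1}\|\le\kappa h. \tag{E6}
$$

*Step 3: the hard core.* Let $\Pi=P-Q$. Let $G$ equal $(H_h+\lambda)^{-1}$ on the range of $Q$ and zero on its orthogonal complement. For a step function $v$, put $w=(A_h^{-1}-G)v$. Then $QA_hw=0$ and $\Pi w=\Pi A_h^{-1}v$. With $B=A_h^{1/2}\Pi A_h^{-1}$, these relations give

$$
\|A_h^{1/2}w\|^2=\langle\Pi A_h^{-1}v,A_hw\rangle\le\|Bv\|\,\|A_h^{1/2}w\| .
$$

For any other step function $\tilde v$ we likewise have

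$$
|\langle\tilde v,w\rangle|=|\langle\Pi A_h^{-1}\tilde v,A_hw\rangle|\le\|B\tilde v\|\,\|Bv\| .
$$

Consequently,

$$
\|A_h^{-1}P-G\|\le\|B\|^2\le\|A_h\|\,\|\Pi A_h^{-1}\|^2. \tag{E7}
$$

By Eq. (E4), $\|A_h\|\le\kappa/h^2$. To bound the other factor, note that the normalized one-particle sine modes are bounded by $(2/R)^{3/2}$. Their eigenvalues under $-\Delta_h$ are at least $4q^2/\pi^2$, where $\mathbf q\in(\pi/R)\{1,\dots,L\}^3$. The Cauchy–Schwarz inequality gives

$$
\max_{\mathbf x}|\varphi(\mathbf x)|^2\le\frac8{R^3}\sum_{\mathbf q}\Big(1+\frac{4q^2}{\pi^2}\Big)^{-2}\|(1-\Delta_h)\varphi\|^2\le c\,\|(1-\Delta_h)\varphi\|^2 .
$$

Here the sum is bounded by $(R/\pi)^3$ times a convergent integral. Apply this estimate to particle $i$ with the others fixed. The configurations with $\mathbf x_i=\mathbf x_j$ then carry a squared norm of at most $c\,h^3\|(1-\Delta_{h,i})\varphi\|^2$. Summing over pairs and using Eq. (E4), we get $\|\Pi A_h^{-1}\|^2\le\kappa h^3$. Equations (E6) and (E7) now yield

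$$
\eta\equiv\|G-A^{-1}\|\le\kappa h. \tag{E8}
$$

Both operators are compact and commute with permutations of identical particles. The min–max principle then gives the spectral statement of Result 3.

*Step 4: dynamics.* Let $\psi$ lie in the domain of $A^2$. Define $\psi_s=e^{-iAs}\psi$ and $U_h(s)=e^{-i(H_h+\lambda)s}Q$. Since $(H_h+\lambda)G=Q$,

$$
\frac{d}{ds}\,U_h(t-s)\,GA\psi_s=i\,U_h(t-s)\,(A^{-1}-G)\,A^2\psi_s .
$$

Integrate from $0$ to $t$, and use $\|GA\psi_s-\psi_s\|\le\eta\|A\psi\|$ at both endpoints. This gives

$$
\|U_h(t)\psi-\psi_t\|\le\eta\,\big(2\|A\psi\|+t\|A^2\psi\|\big)\le\kappa h(1+t)\|A^2\psi\|. \tag{E9}
$$

If $\psi$ lies only in the domain of $A$, split it into its spectral parts with $A\le E$ and $A>E$. The first part obeys Eq. (E9), with $\|A^2\psi\|$ replaced by $E\|A\psi\|$. The second has norm at most $\|A\psi\|/E$ and contributes at most twice that amount. Choosing $E=[h(1+t)]^{-1/2}$ gives the bound for $\nu=1$. Adding Eq. (E2) proves Eq. (12). ∎
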